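\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sech}{\mathop{\mathrm{sech}}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Exact generation and exact reweighting of the tree of states in spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an algorithm that generates the tree of states of a mean-field spin
glass after a cavity step, with exactly the right distribution and for an
arbitrary order parameter. The overlap is not discretized, no pruning precedes
the reweighting, and the Parisi equation is never solved. In the
Sherrington-Kirkpatrick model the states heavier than $\epsilon$, with their
weights, overlaps and cavity fields, are obtained in an expected time
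proportional to their expected number. The method is a rejection rule whose
cost does not depend on the number of steps of replica symmetry breaking. It
yields a globally convergent stochastic computation of the order parameter. We
also apply it to diluted models, where it gives exact iterates of the cavity
equations and an unbiased estimator of the M\'ezard-Parisi functional at any
depth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The low-temperature phase of a mean-field spin glass contains infinitely many
pure states, arranged on an ultrametric tree whose statistics are fixed by one
function $x(q)$~\cite{MPV}. This description is compact, but few observables
can be extracted from it in closed form. For the others one would like to draw
trees at random and measure on them.

A method for doing so was proposed by Parisi, Ricci-Tersenghi and
Yllanes~\cite{PRY}. It uses $K$ steps of replica symmetry breaking (RSB), allows
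a finite number of descendants per node and discards the branches lighter than
$\epsilon$. An appendix of that work outlines how to remove the first two
cutoffs, using either a rejection constant found by trial and error or an
importance weight. Later studies build trees with a fixed number of leaves from
the Bolthausen-Sznitman coalescent and extrapolate in that
number~\cite{chaos,locking}, or use stick breaking on $K$ levels~\cite{GBMB}.

The cavity step is more delicate. When a spin is added, each weight is
multiplied by a factor that depends on the state. A discarded state may then
become heavy, so the reweighted pruned tree is not the pruned reweighted tree.
This was singled out in~\cite{PRY} as the main difficulty of the method. To our
knowledge, the later generators also truncate first and reweight afterwards. The
alternative is to evaluate the nested averages of the Parisi recursion. In the
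Sherrington-Kirkpatrick (SK) model they reduce to a differential equation, but
on the Bethe lattice they do not, and the general unbiased Monte Carlo method
of~\cite{SW} treats a fixed number of nestings.

The aim of this paper is to remove the problem. We prove the following results.
\begin{itemize}
\item Any bounded reweighting can be performed exactly by rejection. The mean
number of trials is at most $\ee^L$, where $L$ is the range of the logarithm of
the acceptance probability. This holds for every $K$, including $K=\infty$, and
it is optimal up to a factor of two even for one step of RSB
(Theorem~\ref{th:rej}).
\item In the SK model, where the reweighting is unbounded, the reweighted states
heavier than $\epsilon$ can be generated exactly in expected time
$\mathcal O(\epsilon^{-x_\mathrm{M}})$, where $1-x_\mathrm{M}$ is the mass of the
overlap distribution at its largest value. This is the order of the size of the
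output (Theorem~\ref{th:SK}).
\item The slow self-consistent iteration of~\cite{PRY} can be replaced by one
that needs no initial guess and whose mean error in free energy after $n$ steps
is $\mathcal O(\sqrt{\log n/n})$ (Theorem~\ref{th:opt}).
\end{itemize}

Several ingredients are known. The genealogy is grown as in Goldschmidt and
Martin~\cite{GM}, and the weights are drawn using results of Pitman and
Yor~\cite{PY} and a decomposition of the type used by Dassios and
Zhang~\cite{DZ}. The law of a reweighted cascade is classical for finite
$K$~\cite{BS,Arguin,Pbook}; see~\cite{AJ} for Gaussian fields in the continuum.
The handling of Brownian paths follows Beskos, Papaspiliopoulos and
Roberts~\cite{BPR}. What we add is a way to sample that law, from any point of
the tree, at a cost independent of $K$ and without knowing the solution of the
recursion. All the results are analytical, and no simulations are reported.

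The paper is organized as follows. Section~\ref{sec:tree} recalls the structure
of the tree and Section~\ref{sec:gen} explains how to generate it before the
cavity step. Section~\ref{sec:cavity} contains the exact reweighting.
Section~\ref{sec:opt} uses it to compute $x(q)$ and Section~\ref{sec:diluted}
applies it to diluted models. The appendix gives the construction of the
continuous cavity field.

\section{The tree of states and its cavity fields}\label{sec:tree}

We begin by collecting the known facts that we need. Let $\mu$ be the averaged
overlap distribution on $[0,1]$ and $x(q)=\mu([0,q])$. Let $\tau=q_\mathrm{M}$ be
the top of the support of $\mu$ and $m=x_\mathrm{M}=\mu([0,\tau))$. Whenever we
speak of the weights of the states we assume $0<m<1$. We write
\begin{equation}\label{eq:mu}
\mu=m\rho+(1-m)\delta_\tau ,
\end{equation}
so that $\rho$ is the law of the overlap between two different states.

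The tree is a Ruelle cascade~\cite{Ruelle}. We use the description of Bolthausen
and Sznitman~\cite[Theorem 2.2]{BS}, which also defines it for continuous
$x(q)$. Label the states by decreasing weight. Then
\begin{equation}\label{eq:w}
w_\alpha=\frac{z_\alpha}{\sum_\gamma z_\gamma},\qquad
z_\alpha=\Gamma_\alpha^{-1/m},
\end{equation}
where $\Gamma_1<\Gamma_2<\cdots$ is a Poisson process of unit rate. The overlaps
$q_{\alpha\gamma}$ are independent of the weights, and $q_{\alpha\alpha}=\tau$.

To give their law, choose levels $t_1<\cdots<t_\ell<\tau$ and set
$x_l=\rho([0,t_l])$, $x_0=0$, $x_{\ell+1}=1$. Two states are in the same cluster
of level $l$ if their overlap exceeds $t_l$. Level $0$ has a single cluster and
level $\ell+1$ consists of single states. A given nested partition of the first
$n$ states, in which each cluster $I$ has $k_I$ subclusters, has probability
\begin{equation}\label{eq:part}
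\frac1{(n-1)!}\prod_{l=0}^{\ell}\ \prod_{I\ \mathrm{of\ level}\ l}\
\prod_{k=1}^{k_I-1}(k\,x_{l+1}-x_l).
\end{equation}

Each state also carries cavity fields, which are built up along the branch that
leads to it. We call the whole record a \emph{history} $\omega$. It is a path
indexed by $[0,\tau]$, and the histories form a standard Borel space. A function
is \emph{$s$-local} if it depends only on the history up to level $s$.

A \emph{hierarchical law} is a jointly measurable family of probability kernels
$P_s(\omega,\cdot)$ that keep $\omega$ up to level $s$ and redraw the rest. We
require that they depend only on the part that is kept and that $P_sP_r=P_s$ for
$s\le r$. Given the overlaps, the histories evolve according to $P$ along each
branch and split into conditionally independent copies at each branching point.
The history at level $0$ is fixed.

A cavity step replaces the weights by
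\begin{equation}\label{eq:rew}
w'_\alpha\propto w_\alpha\,\ee^{X(\omega_\alpha)/m}
\end{equation}
for some function $X$, and relabels the states by decreasing $w'$. In the SK
model with external field $h$ the history is $y_q=\beta h_q$, where the cavity
field $h_q$ is a standard Brownian motion started from $h$. In this case
\begin{equation}\label{eq:XSK}
X=m\,\psi(y_\tau),\qquad \psi(y)=\log(2\cosh y).
\end{equation}

Finally, we must say how cost is measured. We work with real numbers and charge
one unit for an arithmetic operation, an elementary function, a memory access or
a uniform random number. We also charge one unit for a query to the order
parameter, that is, for a draw from $\rho$ or an evaluation of $x(q)$ or of its
primitive.

\section{Generating the tree leaf by leaf}\label{sec:gen}

Since weights and overlaps are independent, they can be generated separately.

\subsection{One-step RSB: the weights}\label{sec:weights}

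We want all the $w_\alpha>\epsilon$, normalized by the full infinite sum
in~(\ref{eq:w}). Generate $\Gamma_1,\Gamma_2,\ldots$ up to the first index $n$
with $\Gamma_n\ge\epsilon^{-m}\Gamma_1$. For $\alpha\ge n$ we have
$w_\alpha<z_\alpha/z_1\le\epsilon$, so no heavy state is missed. Moreover
$\E\, n=\epsilon^{-m}+1$. It remains to draw $\Sigma_n$, where
$\Sigma_k=\sum_{\alpha>k}z_\alpha/z_k$.

Given $\Gamma_1,\ldots,\Gamma_k$, the terms of $\Sigma_k$ form a Poisson process
on $(0,1)$ with intensity $\Gamma_k\,m z^{-1-m}\dd z$. The variable $\Gamma_k$ is
a sum of $k$ independent exponentials and is independent of the ratios
$\Gamma_\alpha/\Gamma_k$, $\alpha<k$. Hence $\Sigma_k$ is independent of these
ratios and is distributed as a sum of $k$ independent copies of
$\Sigma_1$~\cite{PY}. The event $n=k$ depends only on the ratios. We may
therefore keep the ratios, draw $\Sigma_n$ as a sum of $n$ fresh copies of
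$\Sigma_1$, and set
\begin{equation}
w_\alpha=\frac{z_\alpha/z_n}{\sum_{\gamma\le n}z_\gamma/z_n+\Sigma_n}.
\end{equation}

Now $\Sigma_1$ is the value of the subordinator with L\'evy measure
$mz^{-1-m}\dd z$ just before its first jump larger than $1$. Just before it
crosses level $1$, this subordinator is at a point $g$ with law
Beta$(m,1-m)$~\cite[Chapter III]{Bertoin}. Given $g$, the crossing jump is
$J=(1-g)U^{-1/m}$ with $U$ uniform. All the earlier jumps are smaller than $1$.
By the strong Markov property, $\Sigma_1$ is produced by the following loop,
started from zero.
\begin{enumerate}
\item Draw $g$ and $J$, and add $g$ to the total.
\item If $J>1$, stop. Otherwise add $J$ and return to (i).
\end{enumerate}
Each round stops with probability $\E(1-g)^m=\sin(\pi m)/(\pi m)$. The beta
variable takes a bounded mean time by J\"ohnk's method~\cite{Devroye}. The
weights thus cost $\mathcal O(\epsilon^{-m}/(1-m))$ operations on average.

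For comparison, the mean density of the weights is
$\pi^{-1}\sin(\pi m)\,w^{-1-m}(1-w)^{m-1}$~\cite{PY}, so that
\begin{equation}\label{eq:count}
\E\,\#\{\alpha:w_\alpha>\epsilon\}
=\frac{\sin\pi m}{\pi m}\Bigl(\frac1\epsilon-1\Bigr)^m .
\end{equation}

\subsection{Any number of steps: the overlaps and the fields}\label{sec:generator}

Let now $\rho$ be any probability measure on $[0,\tau]$. The following procedure
is the random recursive tree of~\cite{GM} with histories attached. We call it the
\emph{generator} for $P$, started from $(s,\omega)$.
\begin{enumerate}
\item Set $s_1=s$ and draw $\omega_1$ from $P_s(\omega,\cdot)$.
\item Given $n$ leaves, choose $j$ uniformly in $\{1,\ldots,n\}$ and draw $r$
from $\rho$. Set $s_{n+1}=s_j\vee r$, where $\vee$ denotes the maximum, and draw
$\omega_{n+1}$ from $P_{s_{n+1}}(\omega_j,\cdot)$.
\end{enumerate}
The overlaps are $q_{n+1,i}=\min(s_{n+1},q_{ji})$, with $q_{ii}=\tau$. They are
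encoded by the pairs $(j,s_{n+1})$ and need not be stored.

Let us check~(\ref{eq:part}), for levels $t_l\ge s$. Leaf $i$ is the first member
of its cluster of level $l$ exactly when $s_i\le t_l$. The new leaf opens a
subcluster inside a cluster $I$ of level $l$ in one of two ways. Either $j$ is
the first member of $I$ and $t_l<r\le t_{l+1}$, or $j$ is the first member of one
of the other $k_I-1$ subclusters and $r\le t_{l+1}$. (Here $t_0=-\infty$ and
$t_{\ell+1}=\tau$.) The total probability is $(k_Ix_{l+1}-x_l)/n$, and the
product of these factors is~(\ref{eq:part}). Given the overlaps, the histories
are by construction the branching process of Section~\ref{sec:tree}. Thus the
generator started from $s=0$ produces the tree of states.

Neither~(\ref{eq:part}) nor the law of the branching process depends on the order
of the leaves, so the array $(\omega_i,q_{ij})$ is exchangeable. By the
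Aldous-Hoover theorem~\cite[Theorem 7.22]{Kallenberg} it can be written as
\begin{equation}\label{eq:AH}
\omega_i=g_1(\xi,\xi_i),\qquad q_{ij}=g_2(\xi,\xi_i,\xi_j,\xi_{\{i,j\}}),
\end{equation}
where $g_1,g_2$ are measurable and all the $\xi$'s are independent and uniform.
One can think of $\xi$ as the infinite tree and of $\xi_i$ as the position of
leaf $i$ on it. This representation is used only in the proofs.

\section{The cavity step and the exact reweighting of the tree}\label{sec:cavity}

\subsection{The reweighted tree and the Parisi recursion}

Define
\begin{equation}
Z=\E\bigl[\ee^{X(\omega_1)}\,\big|\,\xi\bigr],
\end{equation}
and suppose that $Z$ is almost surely finite. Given $\xi$, the \emph{tilted
array} is obtained from~(\ref{eq:AH}) by drawing the $\xi_i$ independently with
density $\ee^{X(g_1(\xi,\xi_i))}/Z$. The mean of a function $f$ of its first $n$
leaves is
\begin{equation}\label{eq:tilted}
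\E\Bigl[f\,Z^{-n}\prod_{i=1}^n\ee^{X(\omega_i)}\Bigr].
\end{equation}
The next lemma is the usual stochastic stability of the weights.

\begin{lemma}\label{lem:stab}
After the cavity step~(\ref{eq:rew}) the weights still have the law~(\ref{eq:w}).
They are independent of the relabelled overlaps and histories, which form the
tilted array.
\end{lemma}

\begin{proof}
Given $\xi$, the pairs $(z_\alpha,\xi_\alpha)$ form a Poisson process with
intensity $mz^{-1-m}\dd z\,\dd\xi'$. The map $z\mapsto z\,\ee^{X/m}$ multiplies
this intensity by $\ee^X$. The new points are therefore $Z^{1/m}$ times a copy of
the old ones, and they carry independent marks with density $\ee^X/Z$. The factor
$Z^{1/m}$ cancels in the normalization. The $\xi_{\{i,j\}}$ remain independent
and uniform.
\end{proof}

We also need the Parisi recursion in a form that makes no reference to $K$ (for a
related martingale formulation, see~\cite{Concetti}). Let $\Phi_s$ be a jointly
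measurable family of $s$-local functions and set
\begin{equation}\label{eq:D}
D_s=\exp\Bigl(X-\int\Phi_{s\vee r}\,\rho(\dd r)\Bigr).
\end{equation}
We say that $\Phi$ \emph{solves the recursion} for $(P,X)$ if
\begin{equation}\label{eq:rec}
P_sD_s=1\qquad\mbox{for all $s$ and $\omega$}.
\end{equation}
The \emph{tilted law} $Q$ is then defined by $\dd Q_s=D_s\,\dd P_s$. It is again
hierarchical. Indeed, for $s\le r$ the ratio $D_s/D_r$ is $r$-local, so
$Q_sQ_rf=P_s[(D_s/D_r)P_r(D_rf)]=Q_sf$.

To see the meaning of~(\ref{eq:rec}), let $\rho$ have atoms
$q_0<\cdots<q_{K-1}$ and let $x_l=\rho([0,q_l])$. Write $\Phi_{(l)}=\Phi_{q_l}$
and $\Phi_{(K)}=X$. Then
$\log D_{q_l}=\sum_{k\ge l}x_k(\Phi_{(k+1)}-\Phi_{(k)})$, and~(\ref{eq:rec}) at
the atoms becomes the familiar
\begin{equation}\label{eq:nested}
\Phi_{(l)}=\frac1{x_l}\log P_{q_l}\,\ee^{x_l\Phi_{(l+1)}} .
\end{equation}

\begin{lemma}\label{lem:uniq}
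If two solutions of~(\ref{eq:rec}) differ by a bounded function, they agree at
every $s$ with $\rho([0,s])>0$ and they define the same $Q$.
\end{lemma}

\begin{proof}
Let $\Delta=\Phi-\Phi'$ and let $Q$ correspond to $\Phi$. Then
$Q_s\exp(\int\Delta_{s\vee r}\,\rho(\dd r))=1$. Since $\Delta_s$ is $s$-local,
\[
\rho([0,s])\,|\Delta_s|\le\sup_\omega\int_{(s,\tau]}|\Delta_r|\,\rho(\dd r).
\]
Fix $s_0$ with $c=\rho([0,s_0])>0$. By induction,
$|\Delta_s|\le\|\Delta\|_\infty\,\rho((s,\tau])^n/(c^nn!)$ for all $s\ge s_0$ and
all $n$, so $\Delta_s=0$. Finally, $\rho([0,r])>0$ for $\rho$-almost every $r$,
so the densities~(\ref{eq:D}) coincide.
\end{proof}

\subsection{Bounded reweighting: rejection at all levels at once}

With one step of RSB we have $\rho=\delta_0$. The leaves are then independent,
and $Q_0$ is sampled by ordinary rejection. With more steps this fails, because
the density $D_s$ contains the unknown $\Phi$. It turns out that the same
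acceptance test remains correct if the trials are the correlated leaves of the
generator.

\begin{theorem}\label{th:rej}
Let $P$ be a hierarchical law, let $\rho$ be any probability measure on
$[0,\tau]$ and suppose that $X_+-L\le X\le X_+$. Run the generator for $P$ from
$(s,\omega)$ and accept each leaf independently with probability
$\ee^{X(\omega_i)-X_+}$. Rejected leaves remain available as parents. Let $\nu$ be
the index of the first accepted leaf, and let $H_k=\sum_{i=1}^k1/i$, with $H_0=0$.
\begin{enumerate}
\item The function $\Phi_s(\omega)=X_+-\E H_{\nu-1}=\E\log Z$ is a bounded
solution of~(\ref{eq:rec}).
\item The accepted leaves, with their overlaps, form the tilted array. Their law
is that of the generator for $Q$ started from $(s,\omega)$. In particular,
$\omega_\nu$ has law $Q_s(\omega,\cdot)$.
\item We have $\Pr(\nu>k)\le(1-\ee^{-L})^k$, $\E\,\nu\le\ee^L$ and
$\E H_{\nu-1}^2\le L^2+2L+2$.
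\end{enumerate}
\end{theorem}

\begin{proof}
Shifting $X$, we may take $X_+=0$. Write $a_i=\ee^{X(\omega_i)}$. Given $\xi$,
the leaves are accepted independently with probability $Z\ge\ee^{-L}$, and the
$\xi_i$ of the accepted ones are independent with density $a_i/Z$. So the
accepted leaves form the tilted array and $\nu$ is conditionally geometric. This
gives the first two bounds in (iii), and also
\begin{equation}
\E[H_{\nu-1}\,|\,\xi]=\sum_{k\ge1}\frac{(1-Z)^k}k=-\log Z .
\end{equation}

We now run the generator in continuous time, letting every leaf have children at
rate one. The sequence of leaves is unchanged. The waiting times are independent
of it, and the $k$-th one is exponential with mean $1/k$. If $\Theta$ is the
birth time of the first accepted leaf, then $\E[\Theta|\nu]=H_{\nu-1}$. Therefore
\begin{equation}
\Phi_s(\omega)=-\E_{s,\omega}\Theta\in[-L,0],
\end{equation}
which is jointly measurable and $s$-local.

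Consider a leaf with level $s$ and history $\omega$. Its children are born at
Poisson times. Each child, together with its descendants, is an independent copy
of the whole process started from $(s\vee r,\omega)$, with $r$ drawn from $\rho$.
The probability that none of the descendants born within a time $t$ is accepted
is thus
\begin{equation}
F_t(s,\omega)=\exp\Bigl(-\int\rho(\dd r)\int_0^t
\Pr\nolimits_{s\vee r,\omega}(\Theta\le t')\,\dd t'\Bigr).
\end{equation}
Multiplying by $\ee^t$ replaces $-\Pr(\Theta\le t')$ with $\Pr(\Theta>t')$. Hence,
as $t\to\infty$,
\begin{equation}\label{eq:Flim}
\ee^tF_t(s,\omega)\ \uparrow\
\exp\Bigl(-\int\Phi_{s\vee r}(\omega)\,\rho(\dd r)\Bigr).
\end{equation}

Now wait for the birth of leaf $n$ and let the process run for a further time
$t$. We compute in two ways the probability that none of the new leaves is
accepted. Given the first $n$ leaves, it is $\prod_{i\le n}F_t(s_i,\omega_i)$. On
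the other hand, the number of new leaves is independent of the array, and its
generating function is $[\ee^{-t}/(1-(1-\ee^{-t})z)]^n$. Given $\xi$ and the
first $n$ leaves, the probability is this function at $z=1-Z$. So for any
$f\ge0$ that depends on the first $n$ leaves,
\begin{equation}
\E\Bigl[\frac{f\prod_ia_i}{(\ee^{-t}+(1-\ee^{-t})Z)^n}\Bigr]
=\E\Bigl[f\prod_ia_i\,\ee^tF_t(s_i,\omega_i)\Bigr].
\end{equation}
Both integrands increase with $t$, since $Z\le1$. By~(\ref{eq:Flim}) and monotone
convergence,
\begin{equation}\label{eq:key}
\E\Bigl[f\,Z^{-n}\prod_{i=1}^n\ee^{X(\omega_i)}\Bigr]
=\E\Bigl[f\prod_{i=1}^nD_{s_i}(\omega_i)\Bigr].
\end{equation}
This identity is unchanged when a constant is added to $X$.

Taking $n=1$ and $f=1$ gives $P_sD_s=1$, which is (i). For general $n$, the left
side is~(\ref{eq:tilted}). On the right side, each factor $D_{s_i}$ changes the
kernel used for leaf $i$ from $P_{s_i}$ to $Q_{s_i}$. This proves (ii).

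Finally, the same generating function gives
$\Pr(\Theta>t\,|\,\xi)=(1-Z)/(1-Z+\ee^tZ)\le\ee^{L-t}$. Thus $\Theta$ is
stochastically smaller than $L$ plus a standard exponential. Jensen's inequality
gives $\E H_{\nu-1}^2\le\E\Theta^2\le L^2+2L+2$.
\end{proof}

Two comments are in order.
\begin{itemize}
\item The theorem turns a sampler for the kernels $P_s$ into a sampler for the
kernels $Q_s$, from any level and any history. It can therefore be applied
repeatedly. By Lemma~\ref{lem:stab}, combining it with Section~\ref{sec:weights}
gives the reweighted states heavier than $\epsilon$ exactly.
\item The bound $\ee^L$ is optimal up to a factor of two among the algorithms
that return one of the histories drawn from $P$. Take $\rho=\delta_0$, a history
consisting of one variable revealed at level $\tau>0$, and $X=L\mathbf 1_A$ with
$P_0(A)=\ee^{-L}$. Then $Q_0(A)>1/2$. The probability that some draw falls in $A$
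is at most $\ee^{-L}$ times the mean number of draws, so this mean is at least
$\ee^L/2$. In the worst case, full RSB is thus no harder than one step.
\end{itemize}

\subsection{The Sherrington-Kirkpatrick model}\label{sec:SK}

The function~(\ref{eq:XSK}) is unbounded, so there is no $X_+$. We shall absorb
its unbounded part into an explicit drift and apply rejection to the rest. For
later use we allow any $0<m\le1$ and any $\rho$ on $[0,\tau]$, with $\tau\le1$,
$\mu$ given by~(\ref{eq:mu}) and $x(q)=m\rho([0,q])$ for $q<\tau$. Integration by
parts gives, for any continuous semimartingale $V$,
\begin{equation}\label{eq:parts}
\int_s^\tau x(q)\,\dd V_q=m\int(V_\tau-V_{s\vee r})\,\rho(\dd r).
\end{equation}

Let us first show that~(\ref{eq:key}) still holds. Apply it to $X_b=\min(X,b)$,
with $f$ bounded, and let $b\to\infty$. Then $Z_b\uparrow Z$ and
$0\le\Phi^b_s\uparrow\Phi_s=\E\log Z$. By Jensen's inequality
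$P_sX\le\Phi_s\le\log P_s\ee^X$. Since $|\psi'|\le1$, it follows that
\begin{equation}\label{eq:close}
\sup_{s,\omega}|\Phi_s-m\psi(y_s)|<\infty .
\end{equation}
On the left of~(\ref{eq:key}), the conditional mean given $\xi$ converges and is
bounded by $\sup|f|$. On the right, the integrand is dominated by
$\sup|f|\prod_i\ee^{X(\omega_i)}$, which is integrable by H\"older's inequality.
So~(\ref{eq:key}) passes to the limit. Hence $\Phi$ solves~(\ref{eq:rec}), and the
tilted array is again the generator for $Q$.

Next let $R_s$ be the law of the diffusion
\begin{equation}\label{eq:R}
\dd y_q=\beta^2x(q)\tanh(y_q)\,\dd q+\beta\,\dd W_q
\end{equation}
continued from level $s$, and define
\begin{equation}
V_q=\psi(y_q)-\frac{\beta^2}2\int_0^q\bigl[1-(1-x(q'))\tanh^2y_{q'}\bigr]\dd q' .
\end{equation}
The formulae of Girsanov and It\^o, followed by~(\ref{eq:parts}), give
\begin{eqnarray}
\log\frac{\dd R_s}{\dd P_s}
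&=&\int_s^\tau x\tanh y\,\dd y-\frac{\beta^2}2\int_s^\tau x^2\tanh^2y\,\dd q
\nonumber\\
&=&\int_s^\tau x\,\dd V=m\int(V_\tau-V_{s\vee r})\,\rho(\dd r).\label{eq:dR}
\end{eqnarray}
Dividing~(\ref{eq:D}) by this density, we find
\begin{equation}
\frac{\dd Q_s}{\dd R_s}
=\exp\Bigl(\hat X-\int\hat\Phi_{s\vee r}\,\rho(\dd r)\Bigr),
\end{equation}
where $\hat X=X-mV_\tau$ and $\hat\Phi=\Phi-mV$. The function $\hat X$ is bounded,
and so is $\hat\Phi$ by~(\ref{eq:close}). By Lemma~\ref{lem:uniq}, $Q$ is
precisely the law that Theorem~\ref{th:rej} produces from $(R,\hat X)$.

When we start from level $s$, the contribution of $[0,s]$ to $\hat X$ is common
to all the trials and can be dropped. We arrive at a simple rule for drawing from
$Q_s$: run the generator for the diffusion~(\ref{eq:R}), accept each leaf with
probability
\begin{equation}\label{eq:acc}
\exp\Bigl(-\frac{m\beta^2}2\int_s^\tau(1-x(q))\tanh^2y_q\,\dd q\Bigr),
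\end{equation}
and return the first accepted one. Here
\begin{equation}\label{eq:L}
L\le m\beta^2\tau/2\le\beta^2/2 .
\end{equation}
For the main example of~\cite{PRY} ($T=0.85$, $m\approx0.233$,
$\tau\approx0.170$), this bounds the mean number of trials by $1.03$.

In the appendix we show that both the diffusion~(\ref{eq:R}) and the
test~(\ref{eq:acc}) can be simulated without a time step. The outcome is the
following lemma.

\begin{lemma}\label{lem:cost}
A history with law $Q_s(\omega,\cdot)$ can be drawn exactly, given $y_s$, in at
most $C_\beta(1+y_s^2)$ operations on average. The constant depends only on
$\beta$. The history on $[s,\tau]$ is returned as a finite record, whose mean
size obeys the same bound. Its value at any further level can be drawn in a time
proportional to the size of the record, which then grows by one entry.
\end{lemma}

\begin{theorem}\label{th:SK}
Consider the SK cavity step~(\ref{eq:rew}), (\ref{eq:XSK}) for any order
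parameter with $0<m<1$, and let $0<\epsilon<1$. The states with
$w'_\alpha>\epsilon$, together with their normalized weights, their overlaps and
their cavity fields, can be generated with exactly the right joint law in an
expected number of operations at most
\begin{equation}
C_{\beta,h}\,\frac{\epsilon^{-m}}{1-m}.
\end{equation}
The constant depends only on $\beta$ and $h$. The expected number of such states
is~(\ref{eq:count}), so the dependence on $\epsilon$ is optimal.
\end{theorem}

\begin{proof}
Draw the weights as in Section~\ref{sec:weights} and let $n$ be the number that
exceed $\epsilon$. Then generate $n$ leaves with the generator for $Q$, using
Lemma~\ref{lem:cost}. The law is correct by Lemma~\ref{lem:stab}
and~(\ref{eq:key}).

It remains to show that each leaf has a bounded mean cost. Given the levels and
the parents, each history has law $Q_0$. We have
$\dd Q_0/\dd R_0\le\ee^{\beta^2/2}$, and the drift in~(\ref{eq:R}) is bounded by
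$\beta^2$. So $\E y_q^2$ is bounded in terms of $\beta$ and $h$. By
Lemma~\ref{lem:cost}, each new history has a bounded mean cost, and the records
of the first $i$ leaves have mean total size $\mathcal O(i)$. To start leaf $i+1$
we need the field of leaf $j$ at level $s_{i+1}\ge s_j$, which lies in the range
of the record of leaf $j$. Since $j$ is uniform in $\{1,\ldots,i\}$, this lookup
has mean cost $\mathcal O(1)$.
\end{proof}

\section{Computing the order parameter}\label{sec:opt}

So far $x(q)$ has been an input. In~\cite{PRY} it was refined by iterating the
cavity equation at a given $x_\mathrm{M}$, and the convergence was found to be
very slow. Exact sampling allows a different iteration, whose convergence can be
proved.

Take $\tau=m=1$, so that $\rho=\mu$ is an arbitrary probability measure on
$[0,1]$. The Parisi functional is
\begin{equation}
\mathcal P(\mu)=u(0,\beta h)-\frac{\beta^2}2\int_0^1q\,x(q)\,\dd q,
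\end{equation}
where $u$ solves
\begin{equation}\label{eq:pde}
\partial_qu+\frac{\beta^2}2\bigl(u''+x(q)\,u'^2\bigr)=0,\qquad u(1,y)=\psi(y).
\end{equation}
We use three published facts.
\begin{enumerate}
\item The weak solution $u$ has bounded derivatives $u'$, $u''$ and
$\partial_qu$, and it obeys It\^o's formula. Along the diffusion
$\dd y=\beta^2xu'\,\dd q+\beta\,\dd W$, the process $u'(q,y_q)$ is a
martingale~\cite{AC,JT}.
\item The functional $\mathcal P$ is weakly continuous and convex, and it has a
unique minimizer $\mu_*$~\cite{AC}.
\item Let $\mathcal C(q)=\E\,u'(q,y_q)^2$ along the same diffusion. The
derivative of $\mathcal P$ at $\mu$ in the direction $\tilde\mu-\mu$
is~\cite{Chen}
\begin{equation}\label{eq:der}
\frac{\beta^2}2\int_0^1\bigl(\tilde x(q)-x(q)\bigr)
\bigl(\mathcal C(q)-q\bigr)\,\dd q .
\end{equation}
\end{enumerate}

Under $P$, equation~(\ref{eq:pde}) gives
$\dd u=u'\dd y-\frac12\beta^2xu'^2\dd q$. So $\exp(\int_s^1x\,\dd u)$ is the
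Girsanov density of the diffusion in (i). By~(\ref{eq:parts}), $u(s,y_s)$
solves~(\ref{eq:rec}), and it stays at a bounded distance from $\psi(y_s)$.
Lemma~\ref{lem:uniq} and~(\ref{eq:close}) then show that this diffusion has law
$Q$. Consequently, if $y$ is drawn from $Q_0$ and $\tilde y$ from
$Q_q(y,\cdot)$, the martingale property gives
\begin{equation}\label{eq:Cq}
\mathcal C(q)=\E[\tanh y_1\,\tanh\tilde y_1].
\end{equation}
Two draws thus estimate the cavity equation $\mathcal C(q)=q$ without bias, at a
sharp value of $q$.

We insert this estimate in the standard method of exponential
weights~\cite{CBL}. Start with $\mu_1$ uniform on $\{0,1/K,\ldots,1\}$, and repeat
the following steps for $t=1,\ldots,n$.
\begin{enumerate}
\item Draw $q$ uniformly in $[0,1]$. Draw $y$ and $\tilde y$ as
in~(\ref{eq:Cq}), with order parameter $\mu_t$.
\item Set $g_t(r)=\frac12\beta^2(\tanh y_1\tanh\tilde y_1-q)\,\mathbf 1_{r\le q}$.
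\item Set $\mu_{t+1}(r)\propto\mu_t(r)\,\ee^{-\eta g_t(r)}$, with
$\eta=\beta^{-2}\sqrt{8\log(K+1)/n}$.
\end{enumerate}

\begin{theorem}\label{th:opt}
Let $\hat\mu$ be the iterate at an independent uniform time in $\{1,\ldots,n\}$.
For every $\beta>0$ and every $h$,
\begin{equation}
\E\,\mathcal P(\hat\mu)-\mathcal P(\mu_*)
\le\beta^2\sqrt{\frac{\log(K+1)}{2n}}+\frac{\beta^2}{4K}.
\end{equation}
The expected cost is $\mathcal O_{\beta,h}(K+n\log(K+1))$, including the
evaluation of all the queries to $\mu_t$. With $K=n\to\infty$, $\hat\mu$ converges
weakly to $\mu_*$ in probability.
\end{theorem}

\begin{proof}
Let $\tilde\mu$ be $\mu_*$ rounded to the nearest grid point. Since
$|\mathcal C(q)-q|\le1$, equation~(\ref{eq:der}) gives
$\mathcal P(\tilde\mu)-\mathcal P(\mu_*)\le\beta^2/(4K)$. Given the past, the mean
of $\int g_t\,\dd(\tilde\mu-\mu_t)$ is the derivative~(\ref{eq:der}) at $\mu_t$.
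By convexity,
\[
\E\,\mathcal P(\mu_t)-\mathcal P(\tilde\mu)\le\E\int g_t\,\dd(\mu_t-\tilde\mu).
\]
The values of $g_t$ lie in an interval of length $\beta^2$. By Hoeffding's lemma,
\[
\log\int\ee^{-\eta g_t}\dd\mu_t\le-\eta\int g_t\,\dd\mu_t+\eta^2\beta^4/8 .
\]
The left sides add up to $\log\int\exp(-\eta\sum_tg_t)\,\dd\mu_1$, which is at
least $-\eta\sum_t\int g_t\,\dd\tilde\mu-\log(K+1)$. Hence
\[
\sum_{t=1}^n\int g_t\,\dd(\mu_t-\tilde\mu)
\le\frac{\log(K+1)}\eta+\frac{\eta n\beta^4}8
=\beta^2\sqrt{\frac{n\log(K+1)}2},
\]
and the bound follows on dividing by $n$.

Each step makes a bounded mean number of queries, by Lemma~\ref{lem:cost}. Store
the partial sums of $\mu_t(r)$ and $r\mu_t(r)$ in a balanced binary tree, with a
pending multiplier at each node. Then each query and each update takes
$\mathcal O(\log(K+1))$ operations. The last claim follows from compactness,
continuity and the uniqueness of $\mu_*$.
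\end{proof}

\section{An example application: diluted spin glasses}\label{sec:diluted}

For the SK model one can always integrate~(\ref{eq:pde}) numerically. The method
is more useful for diluted models, where no such equation is available. A full
RSB cavity computation on the Bethe lattice was one of the goals stated
in~\cite{PRY}.

Consider a site with $k$ incoming neighbours and couplings $|J_i|\le J$. Neighbour
$i$ is described by a hierarchical law $P^i$, whose history ends in a cavity
magnetization $c_i\in[-1,1]$. The new site has magnetization
$c_0=(\Lambda_+-\Lambda_-)/(\Lambda_++\Lambda_-)$, where
\begin{equation}
\Lambda_\pm=\ee^{\pm\beta h}\prod_{i=1}^k\bigl(1\pm c_i\tanh\beta J_i\bigr).
\end{equation}
Its hierarchical law is the tilt of the product of the $P^i$ by
$X=m\log(\Lambda_++\Lambda_-)$. By~(\ref{eq:nested}), for finite $K$ this is the
$K$-step version of the cavity recursion of M\'ezard and Parisi~\cite{MP}.

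Each factor in the product lies between $1-\tanh\beta|J_i|$ and
$1+\tanh\beta|J_i|$, so $X$ has range $L\le2m\beta kJ$. By Theorem~\ref{th:rej},
one exact draw from a kernel of the new site takes on average at most
$\ee^{2m\beta kJ}$ draws from each neighbour. This bound holds for every starting
level and history, so it can be iterated. After $d$ cavity iterations, an exact
draw takes on average at most
\begin{equation}\label{eq:bethe}
\bigl(k\,\ee^{2m\beta kJ}\bigr)^d
\end{equation}
draws from the initial laws. The number of RSB steps does not appear, and it may
be infinite.

The free energy can be treated in the same way. For the diluted $p$-spin model
with even $p$ and for random satisfiability, it is now known to be the infimum of
the M\'ezard-Parisi functional over all depths and trial
functions~\cite{Pan26,OAI}. Up to a constant, this functional is the difference of
two terms of the form
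\begin{equation}\label{eq:MPterm}
\E\log\sum_\alpha w_\alpha\,\ee^{A(\omega_\alpha)} .
\end{equation}
Here $A$ is built from a Poisson number of clauses. Their inputs are independent
copies of a trial magnetization, which is a function of the history.

Condition on the clauses, and place the levels of the cascade at
$0=q_0<\cdots<q_K=\tau$. The mean in~(\ref{eq:MPterm}) is then the value
$\Phi_{(0)}$ of the recursion~(\ref{eq:nested}) with terminal function $A$ and the
parameters of the cascade~\cite[Theorem 2.9]{Pbook}. We can therefore apply
Theorem~\ref{th:rej} with $X=A$ and $\rho=\mu$. The atom at $\tau$ only adds a
trivial last step. Let $B$ be the sum of the supremum norms of the clauses, so
that $|A|\le B$. Then
\begin{equation}
B-H_{\nu-1}
\end{equation}
is an unbiased estimator of~(\ref{eq:MPterm}). Given the clauses, it takes on
average at most $\ee^{2B}$ trials, and $\E H_{\nu-1}^2\le4B^2+4B+2$.

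For the models above, both $B$ and the number of clauses have all exponential
moments. The functional can thus be evaluated with root mean square error
$\delta$ from an expected $\mathcal O(\delta^{-2})$ evaluations of the trial
magnetization. The constant depends only on the model and the temperature. It does
not depend on the depth, on the parameters of the cascade or on the trial
function.

\section{Conclusions}

The cavity reweighting of the tree of states can be carried out exactly, at a cost
that does not grow with the number of RSB steps. For the SK model this gives the
pruned reweighted tree in a time of the order of its size, and a convergent
computation of the order parameter. For diluted models it gives exact samples of
the iterated cavity equations and unbiased values of the variational free energy.

Some limitations should be noted. Exactness refers to ideal real arithmetic. Our
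bound on the constant in Theorem~\ref{th:SK} grows exponentially with $\beta^2$,
so it says nothing about the zero-temperature limit. The cost~(\ref{eq:bethe}) is
exponential in the number of iterations, and we make no claim about their
convergence. Reaching the fixed point on the Bethe lattice efficiently remains an
open problem.

\appendix
\section{Direct generation of the continuous cavity field}

Here we prove Lemma~\ref{lem:cost}. We take $s<\tau$, since there is nothing to
draw when $s=\tau$. The Poisson test and the use of the minimum of the path are
taken from~\cite{BPR}. The proposal is adapted to an arbitrary, possibly singular,
$x(q)$.

\subsection{A proposal that is accepted half of the time}

Let $\chi(z)=\psi(z)-z=\log(1+\ee^{-2z})$. This function is positive and
decreasing. For $\sigma=\pm1$ we have $\psi(y)=\sigma y+\chi(\sigma y)$ and
$\sum_\sigma\ee^{-\chi(\sigma y)}=1$.

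Draw $\sigma$ uniformly and propose the Gaussian path
\begin{equation}\label{eq:prop}
y_q=y_s+\sigma\Bigl(\beta W_q+\beta^2\int_s^qx(q')\,\dd q'\Bigr),\qquad W_s=0 .
\end{equation}
Given $\sigma$, its law $S^\sigma$ satisfies
\begin{equation}
\log\frac{\dd S^\sigma}{\dd P_s}
=\sigma m\int(y_\tau-y_{s\vee r})\,\rho(\dd r)
-\frac{\beta^2}2\int_s^\tau x^2\,\dd q .
\end{equation}
Since $x[1-(1-x)\tanh^2y]=x^2+x(1-x)\sech^2y$, equation~(\ref{eq:dR}) reads
\begin{eqnarray}
\log\frac{\dd R_s}{\dd P_s}
&=&m\int\bigl[\psi(y_\tau)-\psi(y_{s\vee r})\bigr]\rho(\dd r)\nonumber\\
&&-\frac{\beta^2}2\int_s^\tau\bigl[x^2+x(1-x)\sech^2y\bigr]\dd q .
\end{eqnarray}
Subtracting and using~(\ref{eq:mu}), we obtain
$\ee^{-\chi(\sigma y_\tau)}\dd R_s=p(\sigma,y)\,\dd S^\sigma$, where
\begin{equation}\label{eq:p}
\log p(\sigma,y)=-\int\chi(\sigma y_{s\vee r})\,\mu(\dd r)
-\frac{\beta^2}2\int_s^\tau x(1-x)\sech^2y\,\dd q\le0 .
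\end{equation}
Hence $\sum_\sigma\frac12\,p\,\dd S^\sigma=\frac12\,\dd R_s$. If we accept the
proposal with probability $p$, the acceptance rate is exactly $1/2$ and the
accepted path has law $R_s$.

\subsection{Deciding the tests from finitely many points}

Let $\pi$ be a probability measure and suppose that $0\le g\le G$. Draw a Poisson
number, of mean $G$, of points from $\pi$, and mark each point independently with
probability $g/G$. No point is marked with probability $\exp(-\int g\,\dd\pi)$.
This decides the test~(\ref{eq:acc}) and the second factor of $p$, in both cases
with $G\le\beta^2/2$. For the first factor of $p$ we need a lower bound on
$\sigma y$.

We therefore generate $W$ from its minimum. The location $\theta$ of the minimum
has the arcsine law on $[s,\tau]$. Given $\theta$, the two parts of the path, seen
from the minimum, are independent Brownian meanders~\cite{Denisov}. A meander of
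length $\ell$ ends at $\sqrt{2\ell E}$, with $E$ a standard exponential. Given its
endpoint, it is the norm of a three-dimensional Brownian bridge~\cite{Imhof}. We
can thus write
\begin{equation}
W_q=|\mathbf b_q|-|\mathbf b_s| ,
\end{equation}
where $\mathbf b$ consists of two independent three-dimensional Brownian bridges
through the points
\begin{eqnarray}
\mathbf b_s&=&\bigl(\sqrt{2(\theta-s)E_1},0,0\bigr),\qquad \mathbf b_\theta=0,
\nonumber\\
\mathbf b_\tau&=&\bigl(\sqrt{2(\tau-\theta)E_2},0,0\bigr),
\end{eqnarray}
with $E_1,E_2$ independent standard exponentials. The drift of $\sigma y$
in~(\ref{eq:prop}) is nonnegative, so
$\sigma y_q\ge\sigma y_s-\beta|\mathbf b_s|$. For the first factor of $p$ we may
take
\begin{equation}\label{eq:G}
G=\chi(\sigma y_s-\beta|\mathbf b_s|)\le\log2+2|y_s|+2\beta|\mathbf b_s| .
\end{equation}

The values of $\mathbf b$ are drawn only when they are needed, by Gaussian
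interpolation between the nearest known values. Every decision of the algorithm
depends on the paths only through values that have already been drawn. Given these
values, the gaps are still independent Brownian bridges. The output therefore has
the same law as if all the paths had been drawn in advance.

The accepted history is a concatenation of pieces belonging to at most $\nu$
trials. Its record lists these pieces, each with its sign, its starting point and
its known values of $\mathbf b$. A new value is obtained by one scan of the
record.

\subsection{The cost}

Imagine that the generator for $R$ is continued forever. Let $M_i$ be the number
of proposals and evaluation points used to create and test trial $i$, and let
$M=\sum_{i\le\nu}M_i$. Each evaluation can be done by scanning all the stored
data. So one draw from $Q_s$ takes $\mathcal O(M^2)$ operations and leaves a
record of size $\mathcal O(M)$.

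Trial $i$ starts from the value of a path of law $R_s$ at an independent level.
Since the drift in~(\ref{eq:R}) is bounded by $\beta^2$, this value has $L^4$ norm
at most $C(1+|y_s|)$. Here and below, $C$ depends only on $\beta$. The number of
proposals is geometric with mean two, and the numbers of points are Poisson with
means bounded by~(\ref{eq:G}) or by $\beta^2/2$. Hence
$\|M_i\|_4\le C(1+|y_s|)$, uniformly in $i$ and in the order parameter. The
inequalities of Minkowski and H\"older, with Theorem~\ref{th:rej}(iii)
and~(\ref{eq:L}), give
\begin{eqnarray}
\|M\|_2&\le&\sum_{i\ge1}\|M_i\|_4\,\Pr(\nu\ge i)^{1/4}\nonumber\\
&\le& C(1+|y_s|)\sum_{i\ge1}\bigl(1-\ee^{-\beta^2/2}\bigr)^{(i-1)/4}.
\end{eqnarray}
Thus $\E M^2\le C_\beta(1+y_s^2)$, which proves Lemma~\ref{lem:cost}.

\end{document}
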